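\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\Sp}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The conjugacy problem for simple amalgams of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $E'$ be free groups of finite rank, and let $G=E*_CE'$, where $C$ has finite index in both factors. We prove that $G$ can be simple and have unsolvable conjugacy problem. In particular, there is a torsion-free, finitely presented simple group of geometric dimension two with unsolvable conjugacy problem. The proof rests on a criterion under which a simple amalgam stays simple when its factors are enlarged. We also show that, for every $p\ge 2$, the conjugacy problem can be unsolvable in an HNN extension of a free group along subgroups of index $p$. This answers a question about Zappa--Sz\'ep products of free groups.
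\end{abstract}

\maketitle

\section{Introduction}

Amalgams and HNN extensions of free groups have long been a testing ground for questions about finitely presented groups. Neumann \cite{Neumann} asked whether an amalgam of two free groups of finite rank over a finitely generated subgroup can be simple. Burger and Mozes \cite{BM2} showed that it can, and smaller examples were found by Rattaggi \cite{Rattaggi} and Radu \cite{Radu}. In all of these examples the amalgamated subgroup has finite index in both factors. Splittings of this kind are closely tied to exact factorizations of groups, or Zappa--Sz\'ep products; see \cite{Koch}, \cite{ZS}.

A finitely generated group has \emph{solvable conjugacy problem} if some algorithm decides whether two words in the generators represent conjugate elements. This is the case for amalgams of free groups over a cyclic subgroup \cite{Lip}, for free-by-cyclic groups \cite{BMMV}, and for ascending HNN extensions of free groups \cite{Logan}. In general it fails.

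\begin{thm}[\cite{Miller}]
\label{Miller}
There is a split extension of one free group of finite rank by another with unsolvable conjugacy problem. There is also an amalgam of two free groups of finite rank over a finitely generated subgroup with unsolvable conjugacy problem.
\end{thm}

The first group in Theorem \ref{Miller} is an HNN extension with many stable letters, and nothing is asserted about indices in the second. The case of one stable letter and associated subgroups of finite index $p>1$ is posed in \cite[Problem 7.4]{ZS}, where these groups occur as Zappa--Sz\'ep products of two free groups.

For simple groups the situation is as follows. A finitely presented simple group always has solvable word problem, and Scott \cite{Scott} constructed one with unsolvable conjugacy problem. Her group contains a Higman--Thompson group, and so it contains every finite group. The simple amalgams of \cite{BM2}, \cite{Rattaggi} and \cite{Radu} are torsion-free. However, they are cocompact lattices in products of two trees, so they are CAT(0) groups and their conjugacy problem is solvable. We know of no torsion-free, finitely presented simple group with unsolvable conjugacy problem in the literature. This paper gives negative answers to the following two questions.

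\begin{enumerate}
\item Is the conjugacy problem solvable in every HNN extension of a free group of finite rank along subgroups of finite index?
\item Is the conjugacy problem solvable in every simple amalgam of two free groups of finite rank over a finitely generated subgroup?
\end{enumerate}

The paper is arranged as follows. Section 2 collects what we need about conjugacy in amalgams, finite simple quotients, and the lattices of Burger and Mozes. In Section 3 we answer the first question by a short variation on Miller's construction, and we treat amalgams at the same time.

\begin{thm}[Theorem \ref{indices}]
For every $p\ge2$, some HNN extension of a free group of finite rank along subgroups of index $p$ has unsolvable conjugacy problem. For all $p,p'\ge 2$ with $(p,p')\ne(2,2)$, some amalgam of two free groups of finite rank over a subgroup of indices $p$ and $p'$ has unsolvable conjugacy problem.
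\end{thm}

The groups of Section 3 have many normal subgroups, and the second question takes more work. In Section 4 we start from a simple amalgam $A*_CB$ and replace $A$ and $B$ by overgroups $E$ and $E'$ of finite index. Theorem \ref{simple} states that $E*_CE'$ is again simple, under two conditions on the finite permutation groups involved. The resulting group need not act on a second tree, which leaves us a great deal of freedom in choosing $E$ and $E'$. Section 5 supplies the free factors needed to use this freedom, and in Section 6 we prove our main result.

\begin{thm}[Corollary \ref{maincor}]
There is a simple group $G=E*_CE'$ with unsolvable conjugacy problem, where $E$ and $E'$ are free of rank two and $C$ has finite index in both. The group $G$ is torsion-free, and it is the fundamental group of a finite aspherical $2$-complex.
\end{thm}

Section 7 contains two examples. The first shows that the indices excluded in Section 3 must be excluded. The second shows that the answer to the first question stays negative for HNN extensions that act faithfully on their Bass--Serre trees.

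\section{Preliminaries}

We write $g\sim h$ when $g$ and $h$ are conjugate. If a group $J$ acts on a tree, then $J_Z$ denotes the pointwise stabilizer of a set or subtree $Z$. For $A\le E$, we write $\core_E(A)$ for the kernel of the action of $E$ on $E/A$. Our reference for groups acting on trees is \cite{Serre}.

\subsection{Conjugacy}

The following lemma is standard.

\begin{lemma}
\label{chains}
\begin{enumerate}
\item If $c,c'\in C$ are conjugate in $E*_CE'$, then there is a sequence $c=c_0,\dots,c_l=c'$ in $C$ whose consecutive terms are conjugate in $E$ or in $E'$.
\item Let $F*_\rho=\la F,t\mid t^{-1}gt=\rho(g),\ g\in D\ra$ be an HNN extension. If $f,f'\in F$ are conjugate in $F*_\rho$, then $f'$ is obtained from $f$ by a sequence of conjugations in $F$ and applications of $\rho^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c'=g^{-1}cg$, then $c$ fixes the edges $C$ and $gC$ of the Bass--Serre tree, and hence every edge $g_jC$ of the geodesic between them. Take $c_j=g_j^{-1}cg_j$. The proof of (2) is the same, with vertices in place of edges.
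\end{proof}

For the rest of the paper we fix a finitely presented group
$$H=\la a,b\mid r_1,\dots,r_n\ra.$$
By the Novikov--Boone theorem and the Higman--Neumann--Neumann embedding theorem, $H$ can be chosen with unsolvable word problem; see \cite[Chapter IV]{LS}. Let $P$ be the free group on $a,b,q$ and let $P_0=\la a,b\ra\le P$. Let $\pi:P\to H$ send $a$ and $b$ to the generators of $H$ and $q$ to $1$.

Following Miller \cite{Miller}, let $\theta_1,\dots,\theta_s$ be the automorphisms of $P$ that fix $a$ and $b$ and send $q$, respectively, to
$$q,\quad aqa^{-1},\quad bqb^{-1},\quad qr_1,\quad\dots,\quad qr_n.$$
We append a second copy of the identity if necessary, so that $s$ is odd. Put $\Sp=P_0\,q\,P_0$. Then $\pi\theta_i=\pi$ and $\theta_i(\Sp)=\Sp$ for all $i$.

\begin{defn}
A homomorphism $\kappa:P\to G$ \emph{encodes} $H$ if, for all $w,w'\in P_0$,
$$\kappa(qw)\sim\kappa(qw')\text{ in }G\quad\Longleftrightarrow\quad \pi(w)\sim\pi(w')\text{ in }H.$$
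\end{defn}

In that case $\kappa(qw)\sim\kappa(q)$ if and only if $\pi(w)=1$. So if $H$ has unsolvable word problem and $G$ is finitely generated, then $G$ has unsolvable conjugacy problem.

\begin{lemma}
\label{easy half}
Let $\kappa:P\to G$ be a homomorphism with $\kappa(\theta_i(f))\sim\kappa(f)$ for all $f\in\Sp$ and all $i$. If $w,w'\in P_0$ and $\pi(w)\sim\pi(w')$, then $\kappa(qw)\sim\kappa(qw')$.
\end{lemma}

\begin{proof}
Define an equivalence relation on $P_0$ by $w\approx w'$ if $\kappa(qw)\sim\kappa(qw')$. Since $aqa^{-1}w\sim qa^{-1}wa$, the hypothesis gives $w\approx a^{-1}wa$. In the same way $w\approx b^{-1}wb$ and $w\approx r_jw$. Hence $w\approx g^{-1}wg$ for all $g\in P_0$, and therefore
$$w\approx g^{-1}wg\approx r_jg^{-1}wg\approx gr_jg^{-1}w.$$
These moves and their inverses connect any two words whose images in $H$ are conjugate.
\end{proof}

\subsection{Finite simple quotients}

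We will use the following well-known fact.

\begin{lemma}[\cite{Hall}]
\label{Hall}
Let $\lambda_i:J\to S_i$, $1\le i\le r$, be surjections onto finite nonabelian simple groups. The map $(\lambda_i,\lambda_j)$ is onto $S_i\times S_j$ if and only if $\ker\lambda_i\ne\ker\lambda_j$. If this holds whenever $i\ne j$, then $(\lambda_1,\dots,\lambda_r)$ is onto $S_1\times\dots\times S_r$.
\end{lemma}

Let $S$ be a finite nonabelian simple group. We call a subgroup $J_0\le J$ \emph{$S$-dense} if it contains a normal subgroup $M$ of finite index in $J$ such that $S$ is not a composition factor of $J/M$.

\begin{lemma}
\label{dense}
\begin{enumerate}
\item If $J_0$ is $S$-dense in $J$, then every surjection $J\to S^r$ restricts to a surjection $J_0\to S^r$.
\item Let $k\ge5$. Suppose $J$ acts on a $k$-regular tree and fixes a vertex $w$, and let $W$ be a finite set of vertices. Then $J_W$ is $\Alt(j)$-dense in $J$ for all $j>k$. If $J$ fixes every neighbor of $w$, this also holds for $j=k$.
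\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the quotient of $S^r$ by the image of $M$ is both a power of $S$ and a quotient of $J/M$, so it is trivial. For (2), let $M$ be the kernel of the action of $J$ on a ball about $w$ that contains $W$. Filter $J/M$ by the kernels of the actions on the smaller balls. The first quotient embeds in $\Sym(k)$, and the others embed in powers of $\Sym(k-1)$. Since $|\Alt(j)|>(j-1)!$, both claims follow.
\end{proof}

\subsection{Burger--Mozes groups}

For $k\ge5$, let $U_k$ denote the universal group $U(\Alt(k))$ of \cite[Section 3.2]{BM1}. It is a closed group of automorphisms of the $k$-regular tree. A vertex stabilizer induces $\Alt(k)$ on the neighbors of the vertex, and it is transitive on each sphere about the vertex. An edge stabilizer induces $\Alt(k-1)\times\Alt(k-1)$ on the remaining neighbors of the two endpoints. The subgroup $U_k^+$ preserving the bipartition has index two and is simple \cite[Proposition 3.2.1]{BM1}.

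\begin{thm}[\cite{BM2}, Theorem 6.4]
\label{BM}
For all sufficiently large even integers $k$ and $2m$, there is a torsion-free, virtually simple, cocompact lattice in $U_k\times U_{2m}$ whose projections to the two factors are dense.
\end{thm}

\begin{cor}
\label{Gamma}
For $k$ and $m$ as in Theorem \ref{BM}, there is an infinite simple group $\G$ acting on the $k$-regular tree $T$ with the following properties.
\begin{enumerate}
\item $\G=A*_CB$, where $C$ is the stabilizer of an edge and $A$ and $B$ are the stabilizers of its endpoints.
\item For every vertex $w$, the group $\G_w$ induces $\Alt(k)$ on the neighbors of $w$ and is transitive on each sphere about $w$.
\item Some element of $C$ acts as a $(k-1)$-cycle on both $A/C$ and $B/C$.
\item $\G$ acts on the $2m$-regular tree $T'$, and the actions of $A$ and $B$ on $T'$ are free, cocompact and without inversions.
\end{enumerate}
\end{cor}

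\begin{proof}
Let $\G$ be a simple subgroup of finite index in the lattice of Theorem \ref{BM}. The closure of its image in $U_k$ has finite index, so it contains the infinite simple group $U_k^+$. As $\G$ has no subgroup of index two, the closure equals $U_k^+$. Stabilizers of finite subtrees are open, so (1), (2) and (3) follow from the corresponding properties of $U_k^+$. For (3), note that a $(k-1)$-cycle is even. Statement (4) holds because $\G$ is torsion-free and acts properly and cocompactly on $T\times T'$.
\end{proof}

\section{Splittings with prescribed indices}

For an index $v$, let $P_v$ be a copy of $P$, and let $f_v\in P_v$ correspond to $f\in P$. Given a finite set $V$ and an integer $p\ge2$, let $F(V)$ be the free product of an infinite cyclic group $\la\tau\ra$ and the groups $P_v$, $v\in V$. Let $D(V,p)$ be the kernel of the map $F(V)\to\Z/p$ that sends $\tau$ to $1$ and kills every $P_v$. Then $D(V,p)$ is the free product of $\la\tau^p\ra$ and the groups $\tau^jP_v\tau^{-j}$, where $v\in V$ and $0\le j<p$.

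\begin{thm}
\label{indices}
There is a homomorphism $\kappa:P\to G$ encoding $H$, where $G$ may be taken to be either of the following.
\begin{enumerate}
\item An HNN extension of a free group of finite rank along subgroups of any given index $p\ge2$.
\item An amalgam of two free groups of finite rank over a subgroup of any given indices $p,p'\ge2$ with $(p,p')\neq(2,2)$.
\end{enumerate}
In particular, such a group can have unsolvable conjugacy problem.
\end{thm}

\begin{proof}
For (1), take $V=\{1,\dots,s\}$, with indices read modulo $s$. Define an automorphism $\rho$ of $D(V,p)$ by
$$\rho(f_i)=\theta_i(f)_i,\qquad \rho(\tau f_i\tau^{-1})=\tau f_{i+1}\tau^{-1},$$
and let $\rho$ be the identity on the other free factors. Let $G=F(V)*_\rho$ and $\kappa(f)=f_1$. In $G$ we have $f_i\sim f_{i+1}$ and $f_i\sim\theta_i(f)_i$, so Lemma \ref{easy half} applies. Since $\pi\theta_i=\pi$, there is a homomorphism $G\to H$ that sends $f_i$ to $\pi(f)$ and kills $\tau$ and $t$. This gives the other implication.

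For (2), the complete bipartite graph with valences $p$ and $p'$ has first Betti number $(p-1)(p'-1)\ge2$. Choose a finite connected cover $\Theta$ of it with first Betti number at least $s$. Let $V$ be the side of $\Theta$ of valence $p$, and let $V'$ be the side of valence $p'$. Assign an automorphism $\theta_\eta\in\{\theta_1,\dots,\theta_s\}$ to each edge $\eta$, so that the edges of a maximal tree receive the identity and every $\theta_i$ is used.

Match the $p$ conjugates of $P_v$ in $D(V,p)$ with the $p$ edges at $v$, and do the same for $D(V',p')$. Identify $D(V,p)$ with $D(V',p')$ by matching the two cyclic factors and, for each edge $\eta$, mapping one copy of $P$ attached to $\eta$ onto the other by $\theta_\eta$. Let $G$ be the resulting amalgam of $F(V)$ and $F(V')$. If $\eta$ joins $v\in V$ to $v'\in V'$, then $f_v\sim\theta_\eta(f)_{v'}$. The maximal tree shows that the conjugacy class of $f_v$ does not depend on $v$, so Lemma \ref{easy half} applies to $\kappa(f)=f_v$. As before, $f_v\mapsto\pi(f)$ extends to a homomorphism $G\to H$ that kills both cyclic factors.
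\end{proof}

Both proofs end by mapping $G$ onto $H$. A simple group has no such quotient, so in Section 6 we will have to follow conjugacy classes through the amalgam directly.

\section{Simplicity of enlarged amalgams}

In this section $k\ge5$, and $\G=A*_CB$ is an infinite simple group acting on the $k$-regular tree $T$ and satisfying (1) and (2) of Corollary \ref{Gamma}.

\begin{defn}
An \emph{enlargement of $A$ of degree $d$} is a torsion-free group $E$, containing $A$ with index $d$, such that
\begin{enumerate}
\item[(E1)] $E$ induces $\Alt(d)$ on $E/A$, and
\item[(E2)] $\core_E(A)\cap\core_A(C)$ is not normal in $E$.
\end{enumerate}
Enlargements of $B$ are defined in the same way.
\end{defn}

\begin{thm}
\label{simple}
Let $E$ and $E'$ be enlargements of $A$ and $B$ of the same degree $d\ge k+2$. Then $G=E*_CE'$ is simple.
\end{thm}

The main point is to rule out a normal subgroup that acts freely on a tree. We do this by showing that the local actions at the two ends of any path are independent. The use of nonabelian composition factors for such a purpose goes back to the local-to-global analysis of Burger and Mozes \cite[Section 3.3]{BM1}. Their results do not apply directly, since $E$ acts imprimitively on $E/C$.

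We have $G=E*_A\G*_BE'$. Let $X$ be the Bass--Serre tree of this decomposition. Its vertices in $G/E\sqcup G/E'$ have valence $d$, and we call them \emph{thin}. We call its vertices in $G/\G$ \emph{thick}. Every edge joins a thin vertex to a thick one. The edges at a thick vertex $\beta=g\G$ are the cosets $g\gamma A$ and $g\gamma B$ with $\gamma\in\G$. We identify them, $G_\beta$-equivariantly, with the vertices of a copy $T_\beta$ of $T$.

Let $S=\Alt(d-1)$. From now on \emph{dense} means $S$-dense. For an edge $\e$ of $X$, let $S_\e\cong S$ be the alternating group on the other $d-1$ edges at the thin endpoint of $\e$. By (E1), the action on these edges is a surjection
$$\lambda_\e:G_\e\to S_\e.$$

A subtree $Z\subset X$ is \emph{admissible} if it is finite, it has an edge, and all of its leaves are thin. An edge of $Z$ is \emph{pendant} if it contains a leaf. The maps $\lambda_\e$ combine to give a homomorphism
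$$\Lambda_Z:G_Z\to\prod_{\e\text{ pendant}}S_\e.$$
Our aim is to prove that $\Lambda_Z$ is always onto. We begin with the smallest case.

\begin{lemma}
\label{base}
If $\e$ and $\e'$ are distinct edges at a thick vertex, then $(\lambda_\e,\lambda_{\e'})$ maps $G_\e\cap G_{\e'}$ onto $S_\e\times S_{\e'}$.
\end{lemma}

\begin{proof}
We may assume that the thick vertex is $\G$, and we regard its edges as vertices of $T$. If $\emptyset\ne W_0\subseteq W$ are finite sets of vertices, then $\G_W$ is dense in $\G_{W_0}$ by Lemma \ref{dense}(2). In particular, $\lambda_w(\G_W)=S_w$ for all $w\in W$.

Write $w\equiv w'$ if $\lambda_w$ and $\lambda_{w'}$ have the same kernel on $\G_{\{w,w'\}}$. In that case there is a unique isomorphism $\mu_{w'w}:S_w\to S_{w'}$ with $\lambda_{w'}=\mu_{w'w}\lambda_w$ on $\G_{\{w,w'\}}$. By Lemma \ref{Hall}, we must show that $w\equiv w'$ implies $w=w'$.

Suppose $w\equiv w'\equiv w''$. Then $\lambda_{w''}=\mu_{w''w'}\mu_{w'w}\lambda_w$ on $\G_{\{w,w',w''\}}$, which is dense in $\G_{\{w,w''\}}$. By Lemma \ref{dense}(1), $(\lambda_w,\lambda_{w''})$ is not onto on $\G_{\{w,w''\}}$. Hence $w\equiv w''$, and $\mu_{w''w}=\mu_{w''w'}\mu_{w'w}$. So $\equiv$ is a $\G$-invariant equivalence relation.

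Now assume that $w\equiv v$ with $w\ne v$. Choose $v'$ at distance two from $v$ and on the same sphere about $w$. Since $\G_w$ is transitive on this sphere, $v\equiv v'$. The group $\G$ is transitive on pairs at distance two in the orbit $\G v$, so all the vertices of this orbit are equivalent.

Each $\gamma\in\G$ induces isomorphisms $\gamma_*:S_u\to S_{\gamma u}$. By the uniqueness of the maps $\mu$, we have $\gamma_*\mu_{u'u}=\mu_{\gamma u',\gamma u}\gamma_*$. It follows that
$$\gamma\mapsto\mu_{v,\gamma v}\,\gamma_*$$
is a homomorphism $\G\to\Aut(S_v)$. It sends $\gamma\in\G_v$ to conjugation by $\lambda_v(\gamma)$, so it is nontrivial. This is impossible, because $\G$ is infinite and simple.
\end{proof}

Suppose that $Z$ is admissible with at least three thin vertices, and that $u$ is a leaf of $Z$. Let $Z-u$ be the tree obtained by deleting $u$, and also deleting its thick neighbor if that becomes a leaf. Then $Z-u$ is admissible, and the other pendant edges of $Z$ are pendant in $Z-u$.

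\begin{lemma}
\label{prune}
If $\Lambda_{Z-u}$ is onto, then $G_Z$ maps onto the product of the groups $S_\e$, taken over the pendant edges of $Z$ that do not contain $u$.
\end{lemma}

\begin{proof}
Call this product $\Sigma$, and let $\beta$ be the neighbor of $u$ in $Z$. If $\beta\in Z-u$, then $G_{Z-u}$ fixes a vertex of $T_\beta$, and $G_Z$ is the subgroup that fixes one more vertex. Lemma \ref{dense} gives the result.

Otherwise, let $\eta$ be the edge joining $\beta$ to its other neighbor $v\in Z-u$, and let $J=G_{Z-u}\cap G_\eta$. As before, $G_Z$ is dense in $J$, so it is enough to show that $J$ maps onto $\Sigma$. If $v$ is a leaf of $Z-u$, with pendant edge $\eta'$, then $\Lambda_{Z-u}$ maps onto $S_{\eta'}\times\Sigma$. Since $J$ contains $G_{Z-u}\cap\ker\lambda_{\eta'}$, it maps onto $\Sigma$. If $v$ is not a leaf, then $G_{Z-u}$ acts on the edges at $v$ through a subgroup of $\Sym(d-2)$. So $J$ is dense in $G_{Z-u}$, and Lemma \ref{dense}(1) applies.
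\end{proof}

The next lemma is the only place where (E2) is used.

\begin{lemma}
\label{branch}
Let $u_0,\beta_0,u_1,\beta_2,u_2$ be the consecutive vertices of a geodesic in $X$, with $u_0$ thin. Then some $g\in G$ fixes $u_0,\beta_0,u_1,\beta_2$ and moves $u_2$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $u_1$ is the vertex $E$. The group $K=\core_E(A)$ fixes every edge $\e$ at $u_1$. If $\beta$ is the thick endpoint of $\e$, then $K$ permutes the $k$ neighbors of $\e$ in $T_\beta$. Let $K_\e$ be the kernel of this action. For $\e=eA$ we have $K_\e=eK_1e^{-1}$, where $K_1=K\cap\core_A(C)$.

The subgroup $K_1$ is normalized by $A$, and $A$ is maximal in $E$ by (E1). By (E2), the normalizer of $K_1$ is $A$, so the $d$ subgroups $K_\e$ are distinct. In particular $K_1\ne K$. As $K/K_1$ is a normal subgroup of $A/\core_A(C)=\Alt(k)$, it is all of $\Alt(k)$.

Let $\e_0$ and $\e_2$ be the edges joining $u_1$ to $\beta_0$ and $\beta_2$. By Lemma \ref{Hall}, $K_{\e_0}$ induces $\Alt(k)$ on the neighbors of $\e_2$ in $T_{\beta_2}$. Let $J$ be the stabilizer of $u_0$ in $K_{\e_0}$. By Lemma \ref{dense}(2), applied to $T_{\beta_0}$, the subgroup $J$ is $\Alt(k)$-dense in $K_{\e_0}$. So $J$ also induces $\Alt(k)$ on the neighbors of $\e_2$, and therefore $\e_2$ is the only vertex of $T_{\beta_2}$ fixed by $J$. In particular, $J$ does not fix the edge joining $\beta_2$ to $u_2$.
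\end{proof}

\begin{prop}
\label{independence}
The map $\Lambda_Z$ is onto for every admissible subtree $Z$.
\end{prop}

\begin{proof}
We induct on the diameter of $Z$ and, for fixed diameter, on the number of thin vertices. By Lemma \ref{Hall}, it is enough to show that $G_Z$ maps onto $S_\e\times S_{\e'}$ for any two distinct pendant edges. If $Z$ has a third leaf $u$, this follows from the induction hypothesis for $Z-u$ and Lemma \ref{prune}.

So suppose that $Z$ is a path of length $2l$, with thin vertices $u_0,\dots,u_l$. Let $\e_0$ and $\e$ be its pendant edges, at $u_0$ and $u_l$ respectively. The case $l=1$ is Lemma \ref{base}, so let $l\ge2$. Applying Lemma \ref{prune} to $Z-u_l$ and to $Z-u_0$, we see that $\lambda_{\e_0}$ and $\lambda_\e$ are each onto on $G_Z$. Assume, for a contradiction, that they have the same kernel on $G_Z$.

We choose $g\in G$ that fixes $u_0,\dots,u_{l-1}$ and satisfies
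$$0<\operatorname{dist}(u_l,gu_l)\le 2l-2.$$
If $l=2$, we take $g$ from Lemma \ref{branch}, and the distance is $2$. If $l\ge3$, then $\Lambda_{Z-u_l}$ is onto by induction. So some $g\in G_{Z-u_l}$ moves the edge at $u_{l-1}$ that leads to $u_l$, and the distance is $4$.

The tree $Z^+=Z\cup gZ$ is admissible, with leaves $u_0$, $u_l$ and $gu_l$. The tree $Z^+-u_0$ has diameter $2l-2$. By induction and Lemma \ref{prune}, $G_{Z^+}$ maps onto $S_\e\times S_{g\e}$. On the other hand, $g$ fixes $\e_0$. Conjugating our assumption by $g$, we find that $\lambda_{\e_0}$ and $\lambda_{g\e}$ have the same kernel on $G_{gZ}$. Hence $\lambda_\e$ and $\lambda_{g\e}$ have the same kernel on $G_{Z^+}=G_Z\cap G_{gZ}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $N\ne1$ be a normal subgroup of $G$. Suppose first that $N$ meets one of $E$, $E'$, $\G$ nontrivially. The groups $E$ and $E'$ are torsion-free and contain $C$ with finite index, so in every case $N\cap\G\ne1$. Hence $\G\le N$. By (E1), $A$ is maximal and not normal in $E$, so its normal closure in $E$ is $E$. The same holds for $B$ in $E'$. Thus $N=G$.

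Otherwise $N$ acts freely on $X$. Let $1\ne h\in N$, let $u$ be a thin vertex on the axis of $h$, and let $Z$ be the geodesic from $u$ to $hu$. For $g\in G_Z$, the element $g^{-1}h^{-1}gh$ lies in $N$ and fixes $u$, so it is trivial. Thus $G_Z$ centralizes $h$, and so it fixes $hZ$ pointwise. In particular, $G_Z$ fixes an edge at $hu$ that does not belong to $Z$. This contradicts Proposition \ref{independence}.
\end{proof}

\section{Existence of free factors}

We will construct enlargements by identifying $A$ and $B$ with a subgroup of finite index in a free group of rank two. For this we need $s$ copies of $P$ as free factors on each side of the identification. In this section $\G=A*_CB$ is the group of Corollary \ref{Gamma}.

\begin{lemma}
\label{common}
Suppose $m>2(k+k!^2+3s+1)$. Then $A$ and $B$ are free of the same rank $d+1$, where $d$ is a positive multiple of $m-1$. Moreover, there are homomorphisms $\kappa_1,\dots,\kappa_s:P\to C$ and an element $z\in C$ with the following properties.
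\begin{enumerate}
\item The elements $z$ and $\kappa_i(a),\kappa_i(b),\kappa_i(q)$, $1\le i\le s$, are $3s+1$ distinct members of a basis of $A$, and also of a basis of $B$.
\item On both $A/C$ and $B/C$, the elements $\kappa_i(a)$ and $\kappa_i(b)$ act trivially, while $z$ and $\kappa_i(q)$ act as $(k-1)$-cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_A$, $Y_B$ and $Y_C$ be the quotients of $T'$ by $A$, $B$ and $C$. These are finite $2m$-regular graphs, with fundamental groups $A$, $B$ and $C$. The inclusions of $C$ are induced by $k$-sheeted coverings $Y_C\to Y_A$ and $Y_C\to Y_B$. So $Y_A$ and $Y_B$ have the same number $\nu$ of vertices, and $A$ and $B$ have rank $\nu(m-1)+1$. The graph $Y_C$ has $k\nu$ vertices and $k\nu m$ edges.

Let $L$ be the image of $C$ in $\Sym(A/C)\times\Sym(B/C)$. By adding at most $|L|$ edges to a maximal tree of $Y_C$, we obtain a subgraph $Y_0$ such that $\pi_1(Y_0)$ maps onto $L$. It has at most $k\nu+k!^2$ edges.

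Put $R=3s+1$. We choose edges $\eta_1,\dots,\eta_R$ of $Y_C$ whose images in $Y_A$ are distinct and lie outside the image of $Y_0$, and whose images in $Y_B$ have the same property. They can be chosen one at a time. Indeed, each edge of $Y_0$ and each edge already chosen excludes at most $2k$ edges, and
$$2k(k\nu+k!^2+R)<k\nu m.$$

Let $c_j\in C$ be represented by a loop that crosses $\eta_j$ once and otherwise stays in $Y_0$. Multiplying $c_j$ by an element of $\pi_1(Y_0)$, we can give it any image in $L$ that we like. By Corollary \ref{Gamma}(3), the images required in (2) are available.

The image of $Y_0$ in $Y_A$ is connected and contains every vertex. Let $A_0$ be its fundamental group. Then $A$ is the free product of $A_0$ and a free group with one generator for each remaining edge. The element $c_j$ lies in $A_0\bar\eta_j^{\pm1}A_0$, where $\bar\eta_j$ is the generator given by the image of $\eta_j$. Replacing each $\bar\eta_j$ by $c_j$ therefore produces another basis of $A$. The same argument applies to $B$. We take $z$ and the $\kappa_i(a),\kappa_i(b),\kappa_i(q)$ to be the elements $c_j$.
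\end{proof}

Let $F$ be the free group on $x$ and $y$. Define $\iota:P\to F$ by
$$\iota(q)=y,\qquad\iota(a)=x^2,\qquad\iota(b)=xyx^2y^{-1}x^{-1}.$$

\begin{lemma}
\label{rank two}
Let $d>3s^2+13s$ be even. There are a subgroup $D\le F$ of index $d$ and elements $e_1,\dots,e_s\in F$ with the following properties.
\begin{enumerate}
\item $F$ induces $\Alt(d)$ on the cosets of $D$, and $x^2\in\core_F(D)$.
\item The elements $x$ and $e_i\iota(f)e_i^{-1}$, where $f\in\{a,b,q\}$ and $1\le i\le s$, are $3s+1$ distinct members of a basis of $D$.
\item If $f\in\Sp$, $h\in F$ and $h\iota(f)h^{-1}\in D$, then $h\in De_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let $F$ act on the right on $\Omega=\{\omega_1,\dots,\omega_s\}\sqcup\Z/(d-s)$. The generator $y$ fixes each $\omega_i$ and sends $j\in\Z/(d-s)$ to $j+1$. The generator $x$ acts as
$$\prod_{i=1}^s(\omega_i\ \ 3i)(3i+1\ \ 3i+2).$$
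The action is transitive. Both permutations are even, since $d-s$ is odd. Let $D$ be the stabilizer of $0$.

We first show that the action is primitive. Suppose there is a system of blocks of size $j$, where $1<j<d$. A block containing some $\omega_i$ is $y$-invariant. It has at most $d/2$ points, so it is contained in $\{\omega_1,\dots,\omega_s\}$. Hence $j\le s$, and the other blocks are the cosets of the subgroup of order $j$ in $\Z/(d-s)$. Distinct points of such a coset are at cyclic distance at least $(d-s)/s>3s$. But $x$ carries the block of $\omega_1$ to a block inside $\{3,\dots,3s\}$, a contradiction.

Next let $x'=y^{-3s}xy^{3s}$. The permutation $xx'$ is the product of the $3$-cycles on the sets $\{\omega_i,3i,3i+3s\}$ and of $2s$ transpositions, all with disjoint supports. So the support of $\sigma=(xx')^3$ lies in $\{4,\dots,6s+2\}$ and contains both endpoints. The supports of $\sigma$ and of its conjugate by $y^{6s-2}$ then meet in exactly one point, and so the commutator of these two permutations is a $3$-cycle. A primitive group containing a $3$-cycle contains the alternating group \cite[Theorem 3.3A]{DM}. This proves (1).

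For (2), consider the Schreier graph of the action. The $s$ paths
$$\omega_i\xrightarrow{\ x\ }3i\xrightarrow{\ y\ }3i+1\xrightarrow{\ x\ }3i+2$$
are disjoint, so they extend to a maximal tree. Let $e_i$ be the label of the path in this tree from $0$ to $\omega_i$. The tree determines a basis of $D$, with one element for each edge outside it. The $x$-loop at $0$ gives $x$. The $y$-loop at $\omega_i$ gives $e_i\iota(q)e_i^{-1}$. The $x$-edges $3i\to\omega_i$ and $3i+2\to3i+1$ give $e_i\iota(a)e_i^{-1}$ and $e_i\iota(b)e_i^{-1}$.

Finally, $\iota(a)$ and $\iota(b)$ act trivially on $\Omega$. So for $f\in\Sp$ the element $\iota(f)$ acts as $y$, and its fixed points are the $\omega_i=0\cdot e_i$. This proves (3).
\end{proof}

\section{Simple amalgams with unsolvable conjugacy problem}

Fix an even $k$ as in Theorem \ref{BM}. Choose $m$ odd and so large that Theorem \ref{BM} and Lemma \ref{common} apply, and that $m-1>3s^2+13s+k$. The integer $d$ of Lemma \ref{common} is then even, it satisfies $d\ge k+2$, and Lemma \ref{rank two} applies to it. By Schreier's formula, $D$ has rank $d+1$, as do $A$ and $B$.

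By Lemma \ref{common}(1) and Lemma \ref{rank two}(2), there are isomorphisms $\phi:D\to A$ and $\phi':D\to B$ such that
$$\phi(x)=\phi'(x)=z,\qquad \phi\big(e_i\iota(f)e_i^{-1}\big)=\kappa_i(f),\qquad\phi'\big(e_i\iota(f)e_i^{-1}\big)=\kappa_i(\theta_i(f))$$
for all $f\in P$ and all $i$. Let $E$ be a copy of $F$ in which $D$ is identified with $A$ by $\phi$. Let $E'$ be a second copy of $F$ in which $D$ is identified with $B$ by $\phi'$. We set
$$G=E*_CE'.$$
The subgroup $C$ has index $kd$ in each factor.

\begin{lemma}
\label{classes}
Let $f\in\Sp$ and $1\le i\le s$.
\begin{enumerate}
\item An element of $C$ is conjugate in $E$ to $\kappa_i(f)$ if and only if it is conjugate in $C$ to $\kappa_j(f)$ for some $j$.
\item An element of $C$ is conjugate in $E'$ to $\kappa_i(\theta_i(f))$ if and only if it is conjugate in $C$ to $\kappa_j(\theta_j(f))$ for some $j$.
\end{enumerate}
\end{lemma}

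\begin{proof}
In $E$, every $\kappa_j(f)$ is conjugate to $\iota(f)$. Conversely, suppose that $c=h\iota(f)h^{-1}\in C$ with $h\in E$. By Lemma \ref{rank two}(3), $h=\alpha e_j$ for some $\alpha\in A$ and some $j$. Thus $c=\alpha\kappa_j(f)\alpha^{-1}$, which means that $\kappa_j(f)$ fixes the coset $\alpha^{-1}C$. By Lemma \ref{common}(2), $\kappa_j(f)$ acts on $A/C$ as a $(k-1)$-cycle, so its only fixed point is $C$. Hence $\alpha\in C$. This proves (1). The proof of (2) is the same, since $\theta_j(f)\in\Sp$.
\end{proof}

\begin{thm}
\label{main}
The group $G$ is simple, and $\kappa_1:P\to G$ encodes $H$.
\end{thm}

\begin{proof}
We check that $E$ is an enlargement of $A$. It is torsion-free, and (E1) is Lemma \ref{rank two}(1). The elements $x^2$ and $e_1x^2e_1^{-1}$ lie in $\core_E(A)$ and are conjugate in $E$. The second equals $\kappa_1(a)$, which acts trivially on $A/C$. The first equals $z^2$, which does not. So (E2) holds. Since $\theta_1$ is the identity, the same argument shows that $E'$ is an enlargement of $B$. By Theorem \ref{simple}, $G$ is simple.

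Let $f\in\Sp$. By Lemma \ref{classes}, $\kappa_1(f)$ is conjugate in $E'$ to $\kappa_i(\theta_i(f))$, and this element is conjugate in $E$ to $\kappa_1(\theta_i(f))$. By Lemma \ref{easy half}, $\pi(w)\sim\pi(w')$ implies $\kappa_1(qw)\sim\kappa_1(qw')$.

For the converse, Lemma \ref{common}(1) provides a homomorphism $\Pi:A\to H$ with $\Pi\kappa_i=\pi$ for all $i$. Let $\mathcal C$ be the set of $C$-conjugates of the elements $\kappa_i(f)$, where $f\in\Sp$ and $1\le i\le s$. We claim that if $c\in\mathcal C$, and $c'\in C$ is conjugate to $c$ in $E$ or in $E'$, then
$$c'\in\mathcal C\quad\text{and}\quad\Pi(c')\sim\Pi(c).$$
Say $c$ is conjugate in $C$ to $\kappa_i(f)$, so that $\Pi(c)\sim\pi(f)$. By Lemma \ref{classes}, $c'$ is conjugate in $C$ to $\kappa_j(f')$ for some $j$, where $f'=f$ or $f'=\theta_j\theta_i^{-1}(f)$. In both cases $f'\in\Sp$ and $\pi(f')=\pi(f)$, which proves the claim.

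Now suppose that $\kappa_1(qw)\sim\kappa_1(qw')$ in $G$. Apply the claim along a sequence given by Lemma \ref{chains}(1). We obtain $\Pi\kappa_1(qw)\sim\Pi\kappa_1(qw')$, that is, $\pi(w)\sim\pi(w')$.
\end{proof}

\begin{cor}
\label{maincor}
There is a simple group $G=E*_CE'$ with unsolvable conjugacy problem, where $E$ and $E'$ are free of rank two and $C$ has finite index in both. It is torsion-free, and it is the fundamental group of a finite aspherical $2$-complex. It is neither CAT(0) nor biautomatic, so it is not a cocompact lattice in a product of trees.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to a group $H$ with unsolvable word problem. The double mapping cylinder of the two coverings that realize $C\le E$ and $C\le E'$ is a finite aspherical $2$-complex with fundamental group $G$. In particular, $G$ is torsion-free. CAT(0) groups and biautomatic groups have solvable conjugacy problem, by \cite[Chapter III.$\Gamma$]{BH} and \cite{GS}.
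\end{proof}

\section{Further examples}

We close with two examples that complement Theorem \ref{indices}.

\begin{ex}
The conjugacy problem is solvable in the cases that Theorem \ref{indices} excludes. An HNN extension with $p=1$ is free-by-cyclic, and this case is treated in \cite{BMMV}.

Let $G=F_1*_DF_2$, where $F_1$ and $F_2$ are free of finite rank and $D$ has index two in each. Then $D$ is normal in $G$, and $G/D$ is infinite dihedral. The twisted conjugacy problem in $D$ is solvable \cite{BMMV}. In $G/D$ the conjugacy problem is solvable, and every nontrivial element generates a subgroup of finite index in its centralizer, with computable coset representatives. Under these conditions, \cite[Theorem 3.1]{BMV} reduces the conjugacy problem in $G$ to deciding whether two elements of $D$ are conjugate in $G$.

The image of $G$ in $\Aut(D)$ is a union of at most two cosets of $\la\psi\ra\operatorname{Inn}(D)$, for a single automorphism $\psi$. Brinkmann's algorithm \cite{Brink} decides, for $u,v\in D$, whether $\psi^j(u)$ is conjugate to $v$ for some $j\in\Z$. Two applications of it settle the question.

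Thus, for a splitting with one edge, free vertex groups of finite rank and edge group of finite index, the indices force the conjugacy problem to be solvable exactly when the Bass--Serre tree has at most two ends.
\end{ex}

\begin{ex}
The groups in Theorem \ref{indices}(1) have a free normal subgroup that acts trivially on the Bass--Serre tree. This feature can be removed. In the notation of Section 6, let
$$C_1=\phi^{-1}(C),\qquad C_2=(\phi')^{-1}(C),\qquad\rho=(\phi')^{-1}\phi:C_1\to C_2.$$
Both subgroups have index $kd$ in the free group $F$ of rank two. Let $G^*=F*_\rho$. The subgroup generated by $F$ and $tFt^{-1}$ is the simple group $G$. Hence no nontrivial subgroup of $F$ is normal in $G^*$, and $G^*$ acts faithfully on its Bass--Serre tree.

We claim that $\iota:P\to G^*$ encodes $H$. Since
$$\rho\big(e_i\iota(\theta_i(f))e_i^{-1}\big)=e_i\iota(f)e_i^{-1},$$
Lemma \ref{easy half} gives one implication. For the other, let $f\in\Sp$. By Lemma \ref{classes}, $\rho$ sends each $F$-conjugate of $\iota(f)$ in $C_1$ to an $F$-conjugate of some $\iota(\theta_j^{-1}(f))$. Likewise, $\rho^{-1}$ sends each $F$-conjugate of $\iota(f)$ in $C_2$ to an $F$-conjugate of some $\iota(\theta_j(f))$.

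Suppose now that $\iota(qw)\sim\iota(qw')$ in $G^*$. By Lemma \ref{chains}(2), $\iota(qw')$ is conjugate in $F$ to $\iota(f)$ for some $f\in\Sp$ with $\pi(f)=\pi(w)$. Then $\kappa_1(qw')$ is conjugate in $E$ to $\kappa_1(f)$, and hence in $C$ to some $\kappa_j(f)$. Applying $\Pi$ gives $\pi(w')\sim\pi(w)$. So $G^*$ has unsolvable conjugacy problem whenever $H$ has unsolvable word problem.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BMMV} O. Bogopolski, A. Martino, O. Maslakova and E. Ventura, \emph{The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. \textbf{38} (2006), 787--794.

\bibitem{BMV} O. Bogopolski, A. Martino and E. Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2003--2036.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

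\bibitem{Brink} P. Brinkmann, \emph{Detecting automorphic orbits in free groups}, J. Algebra \textbf{324} (2010), 1083--1097.

\bibitem{BM1} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

\bibitem{BM2} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES \textbf{92} (2000), 151--194.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem{GS} S. M. Gersten and H. B. Short, \emph{Rational subgroups of biautomatic groups}, Ann. of Math. \textbf{134} (1991), 125--158.

\bibitem{Hall} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{Koch} D. H. Kochloukova, \emph{Exact factorizations of groups}, arXiv:2612.25561.

\bibitem{Lip} S. Lipschutz, \emph{Generalization of Dehn's result on the conjugacy problem}, Proc. Amer. Math. Soc. \textbf{17} (1966), 759--762.

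\bibitem{Logan} A. D. Logan, \emph{The conjugacy problem for ascending HNN-extensions of free groups}, arXiv:2209.04357.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Miller} C. F. Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton University Press, 1971.

\bibitem{Neumann} P. M. Neumann, \emph{The SQ-universality of some finitely presented groups}, J. Austral. Math. Soc. \textbf{16} (1973), 1--6.

\bibitem{Radu} N. Radu, \emph{New simple lattices in products of trees and their projections}, Canad. J. Math. \textbf{72} (2020), 1624--1690.

\bibitem{Rattaggi} D. Rattaggi, \emph{A finitely presented torsion-free simple group}, J. Group Theory \textbf{10} (2007), 363--371.

\bibitem{ZS} \emph{Relations among coset generators in Zappa--Sz\'ep products}, preprint (2026), arXiv:2612.18299.

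\bibitem{Scott} E. A. Scott, \emph{A finitely presented simple group with unsolvable conjugacy problem}, J. Algebra \textbf{90} (1984), 333--353.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
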